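\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Hel}{\mathsf{H}}
\newcommand{\estimate}{\mathsf{Estimate}}
\newcommand{\disj}{\mathsf{Disj}}
\newcommand{\ghd}{\mathsf{GHD}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\title{Two Looks Suffice: Tight Bounds for\\ Counting Triangles in Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the multi-pass space complexity of approximately counting triangles in an edge stream, including its dependence on the accuracy. For graphs with $m$ edges and at least $T$ triangles, we give a two-pass algorithm that returns a $(1\pm\eps)$ approximation using $O(\Phi)$ words, where
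\[
\Phi=\min\Big\{m,\ \frac{m}{\eps\sqrt T},\ \frac{m^{3/2}}{\eps^2T}\Big\}.
\]
We prove that every constant-pass algorithm needs $\Omega(\Phi)$ bits, for all $\eps\le1/2$ and all $T$ up to a constant fraction of its largest possible value. The best previous bounds were $\tilde O(m/(\eps^{2}\sqrt T))$ in two passes and $\tilde O(m^{3/2}/(\eps^2T))$ in three. Space $\tilde O(\Phi)$ also suffices in two passes when edges can be deleted, and in one pass when they arrive in random order.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Large graphs, such as those recording social ties or network traffic, are often available only as a long list of edges. The number of triangles is among the first statistics one wants from such a list, since it measures how strongly the graph clusters. Computing it exactly takes as much memory as storing the graph. The usual goal is therefore a $(1\pm\eps)$ approximation, given a bound $m$ on the number of edges and a lower bound $T$ on the number of triangles.

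Cormode and Jowhari~\cite{CJ} showed that two passes and $\tilde O(m/(\eps^{2.5}\sqrt T))$ space are enough. McGregor, Vorotnikova and Vu~\cite{MVV} obtained $\tilde O(m/(\eps^{2}\sqrt T))$. Both algorithms combine a sample of edges with a sample of vertices. The vertex sample is used to recognize edges that lie in many triangles, and these edges are counted separately.

The factor $\eps^{-2}$ is the usual price of sampling, but here it can be avoided. We use the same two samples in a different way: the vertex sample predicts the error of the edge sample, and we subtract the prediction. What remains is a sum of uncorrelated terms, a constant number for each triangle. This gives space $O(m/(\eps\sqrt T))$, with no classification of edges and no logarithmic factors. A second two-pass algorithm does better when $\eps^2T$ exceeds $m$. We then show that these two algorithms, together with storing the whole graph, are optimal up to the word size for any constant number of passes.

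\para{Algorithms for Triangle Counting in Graph Streams.}
The problem was introduced by Bar-Yossef, Kumar and Sivakumar~\cite{BKS}. In one pass, space $\tilde O(m^3/(\eps^2T^2))$ is attainable~\cite{MMPS}. Other one-pass bounds depend on how many triangles share an edge or a vertex~\cite{PT}, and the optimal bound of that kind is due to Jayaram and Kallaugher~\cite{JK}.

Braverman, Ostrovsky and Vilenchik~\cite{BOV} used a second pass to detect triangles in space $O(m/T^{1/3})$, which led to the counting algorithms of~\cite{CJ,MVV}. For $T>m$, the smaller bound $\tilde O(m^{3/2}/(\eps^2T))$ was reached in three passes with a degree oracle~\cite{MVV}, in four passes without one by Bera and Chakrabarti~\cite{BC}, and in three passes, even with deletions, by Fichtenberger and Peng~\cite{FP}. Recent work treats repeated edges~\cite{CCG} and an unknown value of $T$~\cite{EGLMa}. For randomly ordered streams, McGregor and Vorotnikova~\cite{MV} gave a one-pass algorithm with space $\tilde O(m/(\eps^2\sqrt T))$.

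Subtracting a predicted error is the classical method of control variates. Related forms of variance reduction replace $\eps^{-2}$ by $\eps^{-1}$ in trace estimation~\cite{MMMW} and in two-party estimation of expectations~\cite{GMRSW}.

\para{Lower bounds for triangle counting.}
One pass can require $\Omega(m)$ space even when there are many triangles~\cite{BOV}. For a constant number of passes, Cormode and Jowhari~\cite{CJ} showed that the exponent of $T$ in $m/\sqrt T$ cannot be increased, and Bera and Chakrabarti~\cite{BC} proved the bound $\Omega(\min\{m/\sqrt T,m^{3/2}/T\})$. These bounds do not grow as $\eps$ decreases. Sawettamalya and Yu~\cite{SY} recently proved $\Omega(\min\{m,mn/(\eps^2T)\})$ for a range of parameters on $n$-vertex graphs, but for a single pass only.

\section{Preliminaries and Results}
\label{sec:prelims}

The input is a simple graph $G=(V,E)$ with $V=[n]$, and each edge appears once per pass. We write $t=t(G)$ for the number of triangles and $t(e)$ for the number containing the edge $e$. If $|E|\le m$, then $t\le m^{3/2}$ and $t(e)\le m/2$. A word has $O(\log n)$ bits, and $\tilde O$ hides powers of $\log n$.

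\para{Problems Studied.}
Let $0<\eps\le1/2$, $m\le n^2$ and $1\le T\le m^{3/2}$.

$\estimate(m,T,\eps)$: Given these parameters and a stream with $|E|\le m$ and $t\ge T$, output a number within $\eps t$ of $t$ with probability at least $2/3$.

Our lower bound uses two communication problems. In $\disj_N$, Alice and Bob hold subsets of $[N]$ with at most one common element and must decide whether they intersect. In $\ghd_\ell$, they hold $\ell$-bit strings whose Hamming distance is at least $\ell/2+\sqrt\ell$ or at most $\ell/2-\sqrt\ell$, and must decide which. Protocols may use public and private coins and any number of rounds.

\begin{lemma}[\cite{Raz,CR,BGPW}]\label{lem:cc}
With error $1/3$, $\disj_N$ needs $\Omega(N)$ bits of communication and $\ghd_\ell$ needs $\Omega(\ell)$ bits. Moreover, there is a constant $0<\delta_0\le1/10$ such that, for large $\ell$, every protocol for $\ghd_\ell$ with error at most $\delta_0$ has $I(\Pi;U,U')=\Omega(\ell)$. Here the inputs $U,U'$ are independent and uniform, and $\Pi$ consists of the messages and the public coins.
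\end{lemma}

The last statement is the theorem of~\cite{BGPW}; internal and external information cost coincide for independent inputs.

\para{Our Results.}
Define
\[
\Phi=\min\Big\{m,\frac{m}{\eps\sqrt T},\frac{m^{3/2}}{\eps^2T}\Big\}
=\begin{cases}
m&\text{if }\eps^2T\le1,\\
m/(\eps\sqrt T)&\text{if }1\le\eps^2T\le m,\\
m^{3/2}/(\eps^2T)&\text{if }\eps^2T\ge m.
\end{cases}
\]
Theorem~\ref{thm:upper} solves $\estimate(m,T,\eps)$ in two passes with $O(\Phi)$ words. Theorem~\ref{thm:lower} shows that $P$ passes need $\Omega(\Phi/P)$ bits. For constant $P\ge2$, the only remaining gap is the $O(\log n)$ factor between words and bits. Figure~\ref{fig:results} compares these results with earlier ones.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
Stream & Passes & Bound & Reference\\
\hline
arbitrary order & 2 & $\tilde O(m/(\eps^{2.5}\sqrt T))$ & \cite{CJ}\\
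arbitrary order & 2 & $\tilde O(m/(\eps^{2}\sqrt T))$ & \cite{MVV}\\
with deletions & 3 & $\tilde O(m^{3/2}/(\eps^2T))$ & \cite{FP}\\
random order & 1 & $\tilde O(m/(\eps^{2}\sqrt T))$ & \cite{MV}\\
arbitrary order & $O(1)$ & $\Omega(\min\{m/\sqrt T,m^{3/2}/T\})$ & \cite{BC}\\
\hline
arbitrary order & 2 & $O(\Phi)$ words & Theorem~\ref{thm:upper}\\
random order & 1 & $O(\Phi\log m)$ words & Theorem~\ref{thm:random}\\
with deletions & 2 & $\tilde O(\Phi)$ & Corollary~\ref{cor:dynamic}\\
arbitrary order & $P$ & $\Omega(\Phi/P)$ bits & Theorem~\ref{thm:lower}\\
\hline
\end{tabular}
\caption{Space bounds for $\estimate(m,T,\eps)$.}
\label{fig:results}
\end{figure}

In particular, sublinear space is possible once $\eps\gg T^{-1/2}$, whereas the bound of~\cite{MVV} needs $\eps\gg T^{-1/4}$. For $T$ polynomially between $m$ and $m^{3/2}$, we improve the earlier two-pass bounds by a polynomial factor even when $\eps$ is constant.

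\section{Upper bounds}
\label{sec:upper}

Sampling probabilities below are powers of two, and constant-wise independent samples are generated by hash functions that occupy $O(1)$ words. We bound the expected total number of items stored. Aborting when this bound is exceeded by a large constant factor makes it a worst-case bound and adds an arbitrarily small constant to the failure probability.

\subsection{An estimator with uncorrelated errors}

Sample each edge and each vertex with probability $p$. Let $\xi_e$ be $1/p$ if the edge $e$ is sampled and $0$ otherwise, and define $\eta_v$ in the same way for vertices.

Counting the sampled two-edge paths that are closed in a second pass, as in~\cite{BOV,CJ}, gives an unbiased estimate of $t$. The part of its error that is linear in the variables $\xi_e-1$ is $\frac23\sum_e(\xi_e-1)t(e)$, and this can be large. We cannot compute this sum. However, when $e$ arrives in the second pass, the vertex sample gives an unbiased estimate of $t(e)$. Algorithm~\ref{alg:main} uses that estimate to cancel the linear part.

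\begin{algorithm}[ht]
\caption{The corrected estimator}\label{alg:main}
Sample edges and vertices with probability $p$, all 4-wise independently.

\emph{Pass 1.} Store the set $S$ of sampled edges and the set $F$ of edges with a sampled endpoint.

\emph{Pass 2.} For each edge $e=uv$, compute
\[
a(e)=|\{w: uw,vw\in S\}|,\qquad b(e)=|\{w\text{ sampled}: uw,vw\in F\}|.
\]
Accumulate and output
\[
X=\frac13\sum_{e\in E}\Big(\frac{a(e)}{p^2}+2(1-\xi_e)\frac{b(e)}{p}\Big).
\]
\end{algorithm}

\begin{lemma}\label{lem:main}
On every graph, Algorithm~\ref{alg:main} stores at most $3pm$ edges in expectation, and
\[
\E(X)=t,\qquad \Var(X)=\tfrac53\,(1/p-1)^2\,t.
\]
\end{lemma}

\begin{proof}
We have $\E|S|\le pm$ and $\E|F|\le2pm$. Put $x_e=\xi_e-1$ and $y_v=\eta_v-1$. These variables have mean zero and variance $1/p-1$.

Consider a triangle with edges $e_1,e_2,e_3$, and let $v_i$ be the vertex opposite $e_i$. Its contribution to $3X$ is
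\[
\sum_{i<j}(1+x_{e_i})(1+x_{e_j})-2\sum_i x_{e_i}(1+y_{v_i})
=3+\sum_{i<j}x_{e_i}x_{e_j}-2\sum_i x_{e_i}y_{v_i}.
\]
Thus $3(X-t)$ is a sum of $3t$ monomials $x_ex_{e'}$ with coefficient $1$ and $3t$ monomials $x_ey_v$ with coefficient $-2$. All these monomials are distinct, because a triangle is determined by two of its edges, and also by an edge and the opposite vertex.

Each monomial has mean zero and second moment $(1/p-1)^2$. In the product of two distinct monomials some variable occurs exactly once, so the product has mean zero by 4-wise independence. Hence $9\Var(X)=(3t+12t)(1/p-1)^2$.
\end{proof}

\subsection{Graphs with many triangles}

When $\eps^2T\ge m$, we split the triangles according to whether they have a vertex of degree above roughly $\sqrt m$. Those that do are found by pairing a random edge with a vertex drawn in proportion to its degree, as in~\cite{FGP,FP}. The others are found by the vertex and edge sampling of~\cite{JK}. Neither sample needs the degrees in advance, so both can be taken in the first pass.

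To reuse the algorithm for random order, we let it read four edge sets $E_0,E_1,E_2,E_3\subseteq E$, with $E_0,E_1$ read before $E_2,E_3$. For two passes, all four sets equal $E$.

Let $D$ be the power of two with $\sqrt m\le D<2\sqrt m$. A vertex is \emph{heavy} if its degree in $E_3$ is at least $2D$. A triangle is \emph{heavy} if it has a heavy vertex, and \emph{light} otherwise. The \emph{root} of a heavy triangle is its smallest heavy vertex, and the root of a light triangle is its smallest vertex. Call a triangle \emph{placed} in either of the following cases:
\begin{itemize}
\item it is heavy, the edge opposite its root is in $E_1$, and its other edges are in $E_2$;
\item it is light, the two edges at its root are in $E_1$, and its third edge is in $E_2$.
\end{itemize}
Let $t^*$ be the number of placed triangles.

\begin{algorithm}[ht]
\caption{The estimator for many triangles ($s$ is a power of two, $1\le s\le D$)}\label{alg:many}
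\emph{On $E_0$ and $E_1$.} Do the following independently.
\begin{enumerate}
\item For each $j\in[s]$, use reservoir sampling to draw uniform edges $f_j\in E_0$ and $e_j\in E_1$. Choose a uniform endpoint $w_j$ of $f_j$. Count the number $c_j$ of edges of $E_0$ at $w_j$ from $f_j$ onward, including $f_j$.
\item Sample vertices with probability $s/D$ and edges with probability $1/D$, all 6-wise independently. Store each sampled edge of $E_1$ that has a sampled endpoint.
\end{enumerate}
\emph{On $E_2$.} Check whether each $w_j$ is joined to both ends of $e_j$. For each edge $uv$, record all pairs $(w,uv)$ such that $w$ is sampled and $wu,wv$ were stored in step 2.

\emph{On $E_3$.} Count the degree of every vertex of an edge kept in steps 1 and 2.

\emph{Output.} Let $R_H$ count the $j$ for which $c_j\le D$ and $w_j,e_j$ are the root and opposite edge of a placed heavy triangle. Let $R_L$ count the records that are the root and opposite edge of a light triangle. Return
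\[
X=\frac{2|E_0||E_1|}{sD}R_H+\frac{D^3}{s}R_L.
\]
\end{algorithm}

\begin{lemma}\label{lem:many}
Algorithm~\ref{alg:many} uses $O(s)$ words in expectation. Suppose that
\begin{equation}\label{eq:deg}
\text{heavy vertices have degree $\ge D$ in $E_0$, and all others have degree $\le16D$ in $G$.}
\end{equation}
Then $\E(X)=t^*$ and $\Var(X)\le34\,tD^3/s$.
\end{lemma}

\begin{proof}
In expectation, step 2 stores at most $2ms/D^2\le2s$ edges, and there are at most $3ts/D^3\le3s$ records. This gives the space bound. Write $t^*=t_H+t_L$ for the numbers of placed heavy and light triangles.

If $E_0$ or $E_1$ is empty, then $t_H=0$ and we take $R_H=0$. Otherwise, fix a heavy vertex $w$. Of the $2|E_0|$ choices of $(f_j,w_j)$, exactly $D$ have $w_j=w$ and $c_j\le D$; this is the counting device of~\cite{AMS}. So $R_H$ is binomial with $s$ trials and success probability $t_HD/(2|E_0||E_1|)$. The first term of $X$ therefore has mean $t_H$ and variance at most $2m^2t_H/(sD)\le2t_HD^3/s$.

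A placed light triangle is counted in $R_L$ exactly when its root and the two edges at its root are sampled. This has probability $s/D^3$, so the second term has mean $t_L$. Scale each triangle's indicator to have mean one; its variance is then at most $D^3/s$. Two other kinds of covariance involve a fixed triangle.
\begin{itemize}
\item At most $32D$ other triangles use one of its two root edges, by~\eqref{eq:deg}. Each contributes at most $D^2/s$.
\item At most $m\le D^2$ triangles share only its root, since each is determined by its opposite edge. Each contributes at most $D/s$.
\end{itemize}
All remaining pairs are independent. The second term thus has variance at most $34t_LD^3/s$, and it is independent of the first.
\end{proof}

\begin{theorem}\label{thm:upper}
$\estimate(m,T,\eps)$ can be solved in two passes using $O(\Phi)$ words.
\end{theorem}

\begin{proof}
Let $K$ be a large constant. If $\eps^2T<Km$, run Algorithm~\ref{alg:main} with $p$ the least power of two that is at least $\min\{1,5/(\eps\sqrt T)\}$. By Lemma~\ref{lem:main}, $\Var(X)\le\eps^2t^2/15$, and Chebyshev's inequality applies. The space is $O(\min\{m,m/(\eps\sqrt T)\})$, which is $O(\Phi)$ in this range.

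If $\eps^2T\ge Km$, let $s$ be the least power of two that is at least $KD^3/(8\eps^2T)$. Then $1\le s\le D$ and $s=O(\Phi)$. Run Algorithm~\ref{alg:many} with all four sets equal to $E$. Condition~\eqref{eq:deg} holds and $t^*=t$. Lemma~\ref{lem:many} gives $\Var(X)\le272\,\eps^2t^2/K$, which suffices for large $K$.
\end{proof}

\subsection{One pass algorithm}

Now suppose that the edges $e_1,\dots,e_m$ arrive in uniformly random order and that $m=|E|$ is known. The correction for an edge must now be computed from the edges that precede it. Early edges have less information available, so we sample them at a higher rate.

Fix an integer $s\ge4$. Let $q_i$ be the least power of two that is at least $\min\{1,s/i\}$. For $i>s$, put
\[
\pi_i=\frac{(i-1)(i-2)}{(m-1)(m-2)}\ge\frac{i^2}{4m^2}.
\]

\begin{algorithm}[ht]
\caption{The corrected estimator in one pass}\label{alg:random}
Give the vertices pairwise independent values $\phi(v)$, uniform in $[0,1)$ to $\lceil\log_2m\rceil$ bits. Start with $X=0$ and $S=F=\emptyset$. On arrival of $e_i=uv$:
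\begin{enumerate}
\item Add $\xi_{uw}\xi_{vw}$ to $X$ for each $w$ with $uw,vw\in S$.
\item With probability $q_i$, independently, set $\xi_{e_i}=1/q_i$ and store $e_i$ and this weight in $S$. Otherwise set $\xi_{e_i}=0$.
\item If $i>s$, let $\hat g_i=|\{w:\phi(w)<q_i,\ uw,vw\in F\}|/q_i$ and add $(1-\xi_{e_i})(1/\pi_i-1)\hat g_i$ to $X$.
\item If $\min\{\phi(u),\phi(v)\}<q_i$, store $e_i$ in $F$.
\end{enumerate}
Output $X$.
\end{algorithm}

\begin{lemma}\label{lem:random}
Algorithm~\ref{alg:random} stores $O(s\log m)$ edges in expectation, and $\E((X-t)^2)\le13\,tm^2/s^2$.
\end{lemma}

\begin{proof}
The expected number of stored edges is at most $3\sum_iq_i=O(s\log m)$. If $s\ge m$ the output is exact, so assume $s<m$.

Let $g_i$ count the triangles whose last edge is $e_i$. Put $f_i=t(e_i)-g_i$, $\hat f_i=(1/\pi_i-1)\hat g_i$ and $x_e=\xi_e-1$. Note that $x_{e_i}=0$ for $i\le s$. If $\tau',\tau''$ denote the first two edges of a triangle $\tau$, then
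\begin{equation}\label{eq:err}
X-t=\sum_\tau x_{\tau'}x_{\tau''}+\sum_{i>s}x_{e_i}(f_i-\hat f_i).
\end{equation}
Given the order and $\phi$, the terms of~\eqref{eq:err} are multiples of distinct monomials in independent centered variables, and so are orthogonal. As $\E(x_{e_i}^2)\le1/q_i\le m/s$, the first sum contributes at most $tm^2/s^2$ to the second moment.

Fix $i>s$ and condition on $e_i=e$. A given triangle on $e$ is counted by $g_i$ with probability $\pi_i$. Two given triangles are both counted with probability $\pi_i\frac{(i-3)(i-4)}{(m-3)(m-4)}\le\pi_i^2$. Hence $g_i$ has mean $\pi_it(e)$ and variance at most $\pi_it(e)$.

The rates $q_i$ do not increase, so $F$ contains every earlier edge at each vertex $w$ with $\phi(w)<q_i$. Given the order, $\hat g_i$ therefore has mean $g_i$ and variance $g_i(1/q_i-1)$. From
\[
f_i-\hat f_i=\big(t(e)-g_i/\pi_i\big)-(1/\pi_i-1)(\hat g_i-g_i)
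\]
we obtain
\[
\E\big((f_i-\hat f_i)^2\mid e_i=e\big)\le\frac{t(e)}{\pi_i}+\frac{t(e)}{\pi_i}\Big(\frac1{q_i}-1\Big)=\frac{t(e)}{\pi_iq_i}.
\]
Since $\E(t(e_i))=3t/m$, the second sum in~\eqref{eq:err} contributes at most $\sum_{i>s}3t/(m\pi_iq_i^2)\le12tm^2/s^2$.
\end{proof}

\begin{theorem}\label{thm:random}
If the edges arrive in uniformly random order and $m=|E|$ is known, then $\estimate(m,T,\eps)$ can be solved in one pass using $O(\Phi\log m)$ words.
\end{theorem}

\begin{proof}
Let $K$ be a large constant. If $\eps^2T<Km$, apply Lemma~\ref{lem:random} with $s=\lceil12m/(\eps\sqrt T)\rceil$, or store the graph if $s\ge m$.

Otherwise $m\ge K^2$, because $T\le m^{3/2}$. Cut the stream into consecutive segments $E_0,\dots,E_3$, whose lengths are drawn from the multinomial distribution with $m$ trials and four equally likely outcomes. Each edge then lies in a uniformly random segment, independently of the others. Run Algorithm~\ref{alg:many} with $s$ as in Theorem~\ref{thm:upper}, and output $64X$.

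By Chernoff bounds, the following hold for all vertices except with probability $O(m)e^{-\Omega(D)}$. A vertex of degree at most $6D$ is not heavy. A vertex of degree above $6D$ has degree at least $D$ in $E_0$. A vertex of degree above $16D$ is heavy. Together these imply~\eqref{eq:deg}.

Let $t'$ count the triangles contained in $E_1\cup E_2$. A triangle shares an edge with at most $2m$ triangles, including itself. So $\E(t')=t/8$ and $\Var(t')\le2mt$. Conditioning on $E_0$ and $E_3$ fixes $t'$, the heavy vertices and the roots. Each of the $t'$ triangles is then placed with probability $1/8$, and the conditional variance of $t^*$ is at most $2mt$. Hence
\[
\E(t^*)=t/64,\qquad \Var(t^*)\le3mt\le3\eps^2t^2/K.
\]
For large $K$, Chebyshev's inequality and Lemma~\ref{lem:many} show that $|t^*-t/64|$ and $|X-t^*|$ are both at most $\eps t/128$ with probability at least $9/10$.
\end{proof}

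McGregor and Vorotnikova~\cite{MV} describe their random-order bound as optimal for $T\le\sqrt m$, and the lower bound is sometimes quoted with a factor $\eps^{-2}$~\cite{EGLMb}. Theorem~\ref{thm:random} shows that this optimality does not extend to the dependence on $\eps$. We do not prove a lower bound for random order.

\subsection{Deletions and non-simple graphs}

\begin{corollary}\label{cor:dynamic}
Let $m$ and $T$ refer to the final simple graph. In two passes, $\estimate(m,T,\eps)$ can be solved
\begin{enumerate}
\item[(a)] in $\tilde O(\Phi)$ space if edges may be inserted and deleted;
\item[(b)] in $O(m/(\eps\sqrt T)+\eps^{-2})$ words if edges are only inserted but may be repeated.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) We use sparse recovery, which retrieves a set of at most $k$ surviving edges in $\tilde O(k)$ space, and $\ell_0$-sampling, which draws a uniform surviving edge in $\tilde O(1)$ space. Both have inverse polynomial error~\cite{CF}.

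The sets $S$ and $F$, the edges stored in step 2 of Algorithm~\ref{alg:many}, and the edges that produce its records are each defined by a test fixed before the relevant pass. Sparse recovery retrieves them. The sum in Algorithm~\ref{alg:main}, the degrees, $|E|$ and the adjacency checks are linear in the stream updates. Draw $f_j$ and $e_j$ by $\ell_0$-sampling. Finally, for heavy $w_j$, replace the test $c_j\le D$ by a coin of bias $D/\deg(w_j)$ tossed after the second pass. This leaves the distribution of $R_H$ unchanged.

(b) Sampling by hashing is unaffected by repetitions. In Algorithm~\ref{alg:main},
\[
3X=\frac1{p^2}\sum_{e\in E}a(e)+\frac2p\sum_{e\in E}b(e)-\frac2{p^2}\sum_{e\in S}b(e).
\]
The last sum can be computed from memory. Each of the first two counts distinct pairs $(e,w)$, so it can be estimated with relative error $\eps/K$ in $O(K^2\eps^{-2})$ words~\cite{KNW}. These two terms have means $3t$ and $6t$. By Markov's inequality, for a large constant $K$ the added error is at most $\eps t/2$ with probability at least $0.95$. Choose $p$ for accuracy $\eps/2$.
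\end{proof}

Part (b) improves the two-pass bound $\tilde O(m/(\eps^2\sqrt T))$ of~\cite{CCG} for repeated edges.

\section{Lower bounds}
\label{sec:lower}

We first show that it is hard to count about $h$ triangles to within a small multiple of $\sqrt h$. We then replace vertices by sets of copies, as in~\cite{CJ,BC}, to reach all values of $m$, $T$ and $\eps$.

When triangles are scarce, the hardness comes from estimating a small set intersection. The next lemma is a form of the 2-SUM bound of Woodruff and Zhang~\cite{WZ}; see also~\cite{SY}. We prove the version we need by the method of~\cite{BJKS}.

Write $\Hel^2(P,Q)=\frac12\|\sqrt P-\sqrt Q\|_2^2$ for the squared Hellinger distance. We use two facts from~\cite{BJKS}. First, a sample from $P$ or $Q$, chosen by a fair coin, carries at least $\Hel^2(P,Q)$ bits of information about the coin. Second, if $P_{uv}$ is the transcript distribution of a private-coin protocol on input bits $u,v$, then $\Hel(P_{00},P_{11})=\Hel(P_{01},P_{10})$.

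\begin{lemma}\label{lem:sparse}
There is a constant $h_0$ such that the following holds for $h_0\le h\le N$. Suppose that, for all $x,y\subseteq[N]$ with $|x\cap y|\le h$, a protocol lets Bob estimate $|x\cap y|$ within $\sqrt h/5$ with probability at least $1-\delta_0$. Then it communicates $L=\Omega(N)$ bits.
\end{lemma}

\begin{proof}
Identify sets with bit strings, and put $\alpha=h/(2N)$. Give the coordinates independent types $\Lambda_i\in\{*,\mathsf a,\mathsf b\}$, with probabilities $\alpha$, $(1-\alpha)/2$ and $(1-\alpha)/2$. For type $*$, the bits $X_i,Y_i$ are independent and uniform. For type $\mathsf a$, $X_i$ is uniform and $Y_i=0$. For type $\mathsf b$, $X_i=0$ and $Y_i$ is uniform.

Let $\Pi$ denote the messages and $R$ the public coins. Put
\[
W_i=(R,\Lambda_{-i},X_{<i},Y_{<i}),\qquad I_i(d)=I(\Pi;X_i,Y_i\mid W_i,\Lambda_i=d).
\]
The variable $W_i$ is independent of $(\Lambda_i,X_i,Y_i)$. By the chain rule,
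\begin{equation}\label{eq:ab}
L\ge I(\Pi;X,Y\mid R,\Lambda)\ge\frac14\sum_i\big(I_i(\mathsf a)+I_i(\mathsf b)\big).
\end{equation}

Fix $i$ and a value of $W_i$. Let $P_z$ be the distribution of $\Pi$ given $(X_i,Y_i)=z$. It does not depend on $\Lambda_i$. The remaining bits $X_{>i}$ and $Y_{>i}$ are independent, so the four $P_z$ are the transcript distributions of a private-coin protocol. Let $\bar P$ be their average.

Pointwise, $\sum_z(P_z-\bar P)^2\le\sum_z(P_z-P_{00})^2$, and $(\sqrt{P_z}+\sqrt{P_{00}})^2\le8\bar P$ for $z\ne00$. Bounding relative entropy by $\chi^2$-divergence, the information about a uniform $z$ is at most
\begin{align*}
\frac1{4\ln2}\sum_z\sum_\omega\frac{(P_z(\omega)-\bar P(\omega))^2}{\bar P(\omega)}
&\le6\sum_{z\ne00}\Hel^2(P_z,P_{00})\\
&\le18\big(\Hel^2(P_{10},P_{00})+\Hel^2(P_{01},P_{00})\big).
\end{align*}
The last step uses $\Hel(P_{11},P_{00})=\Hel(P_{10},P_{01})$ and the triangle inequality. Averaging over $W_i$ gives $I_i(*)\le18(I_i(\mathsf a)+I_i(\mathsf b))$.

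Let $J=\{i:\Lambda_i=*\}$. Given $\Lambda$ the coordinates are independent, so conditioning on further coordinates can only increase the information about $(X_i,Y_i)$. The chain rule and~\eqref{eq:ab} give
\[
I(\Pi;X_J,Y_J\mid R,\Lambda)\le\alpha\sum_iI_i(*)\le72\alpha L.
\]
For $h\ge16$, Chebyshev's inequality gives $h/4\le|J|\le h$ with probability at least $1/2$. Fix a value of $\Lambda$ for which $\ell=|J|$ is in this range and the information is at most $144\alpha L$.

To solve $\ghd_\ell$ on inputs $u,v$, the players place them on $J$, fill the other coordinates privately according to $\Lambda$, and run the protocol. Alice also sends $|u|$. Since $|x\cap y|=|u\cap v|\le h$, Bob learns the distance $|u|+|v|-2|u\cap v|$ within $2\sqrt h/5<\sqrt\ell$, with probability at least $1-\delta_0$. He announces the answer. On uniform inputs this reveals at most $144\alpha L+O(\log h)$ bits of information. By Lemma~\ref{lem:cc}, $\alpha L=\Omega(h)$ when $h_0$ is large, so $L=\Omega(N)$.
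\end{proof}

A \emph{gadget} is a tripartite graph on $A\cup B\cup C$ in which Alice holds the $A$--$B$ edges, Bob holds the $A$--$C$ edges, and the $B$--$C$ edges are public. For $x,y\subseteq[N]$, the \emph{intersection gadget} has $A=[N]$, $B=\{b\}$, $C=\{c\}$ and the edge $bc$. Alice joins $x$ to $b$ and Bob joins $y$ to $c$, which creates $|x\cap y|$ triangles.

This gadget cannot have more triangles than edges. To go further, we pack $r$ input bits into each vertex of $A$ and mix them using a random $B$--$C$ graph. The use of majorities of public random signs is related to the reduction in~\cite{JKS}.

\begin{lemma}\label{lem:gadget}
Let $M$ be a sufficiently large integer and $h_0\le h\le M^2/100$. Consider gadgets with at most $h$ triangles, $|A|\le M$, at most $M$ edges per player, and $|B|=|C|\le2\max\{1,h/M\}$. Estimating their number of triangles within $\sqrt h/5$, with probability at least $1-\delta_0$, needs $\Omega(M)$ bits of communication.
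\end{lemma}

\begin{proof}
If $h\le M$, use the intersection gadget with $N=M$ and Lemma~\ref{lem:sparse}. Suppose $h>M$. Let $r$ be the largest odd integer at most $h/M$, and let $N=100\lfloor M/(100r)\rfloor$. Then
\[
M/2\le Nr\le M,\qquad h/6\le Nr^2\le h.
\]
Take an instance of $\ghd_\ell$ with $\ell=Nr/100$, written with entries $\pm1$. Split each input into rows of length $r$ and repeat each row $100$ times. The players obtain $u_a,v_a\in\{\pm1\}^r$ for $a\in[N]$. They must find the sign of $\Gamma=\sum_a\langle u_a,v_a\rangle$, where $|\Gamma|\ge200\sqrt\ell=20\sqrt{Nr}$.

Publicly draw independent uniform vectors $s_1,\dots,s_N,z_1,\dots,z_r\in\{\pm1\}^r$. Let $\sigma_{aj}$ be the coordinatewise product of $s_a$ and $z_j$. The vectors $\sigma_{aj}$ are uniform and pairwise independent. Let $A=[N]$, and let $B$ and $C$ be copies of $[r]\times\{\pm1\}$. For all $a\in[N]$ and $i,j\in[r]$:
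\begin{itemize}
\item Alice joins $a$ to $(i,s_{ai}u_{ai})\in B$;
\item Bob joins $a$ to $(j,\sgn\langle v_a,\sigma_{aj}\rangle)\in C$, where the sign is nonzero as $r$ is odd;
\item $(i,\beta)\in B$ and $(j,\beta')\in C$ are adjacent if $\beta\beta'z_{ji}=1$.
\end{itemize}
The triple $(a,i,j)$ yields one triangle if $u_{ai}s_{ai}z_{ji}\sgn\langle v_a,\sigma_{aj}\rangle=1$, and none otherwise. The number of triangles is therefore $(Nr^2+Q)/2\le h$, where
\[
Q=\sum_{a,j}\langle u_a,\sigma_{aj}\rangle\,\sgn\langle v_a,\sigma_{aj}\rangle.
\]
The $Nr$ terms are pairwise independent and each has second moment $r$, so $\Var(Q)\le Nr^2$.

Let $Z$ be a sum of $r$ independent uniform signs. H\"older's inequality gives $\E|Z|\ge(\E Z^2)^{3/2}/(\E Z^4)^{1/2}\ge\sqrt{r/3}$. By symmetry, for uniform $\sigma$ and any $v\in\{\pm1\}^r$ we have $\E(\sigma_i\sgn\langle v,\sigma\rangle)=v_i\E|Z|/r$. Thus $\E(Q)=\Gamma\,\E|Z|$, whose absolute value exceeds $11r\sqrt N$.

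By Chebyshev's inequality, with probability at least $0.99$ the value $Q$ has the sign of $\Gamma$ and $|Q|>r\sqrt N$. The triangle estimate determines $Q$ within $2\sqrt h/5<r\sqrt N$. The players therefore solve $\ghd_\ell$ with error at most $\delta_0+0.01$, which needs $\Omega(\ell)=\Omega(M)$ bits.
\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for all $n\ge m$, $1\le T\le cm^{3/2}$ and $0<\eps\le1/2$, every $P$-pass algorithm for $\estimate(m,T,\eps)$ uses $\Omega(\Phi/P)$ bits.
\end{theorem}

Some restriction of the form $T\le cm^{3/2}$ is necessary. When $T$ is within a factor $1-\eps$ of the maximum number of triangles on $m$ edges, the promise itself is a valid answer.

\begin{proof}
We take $c$ small, which also forces $m$ to be large. The median of a constant number of copies of the algorithm has error at most $\delta_0$. Alice and Bob can simulate it on a stream split between them by exchanging its memory $O(P)$ times. It suffices to show that they need $\Omega(\Phi)$ bits.

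\emph{Parameters.} Put $W_0=\max\{1,625\eps^2T\}$. Let $W=9T$ if $T<5h_0W_0$ (Case 1), and $W=W_0$ otherwise (Case 2). In both cases $1\le W=O(\max\{1,\eps^2T\})$. Define
\[
k=\Big\lceil\sqrt{\min\{W,m/400\}}\Big\rceil,\quad
\lambda=\lceil W/k^2\rceil,\quad w=\lambda k^2,\quad
M=\Big\lfloor\frac m{4\lambda k}\Big\rfloor.
\]
Then $k\le\sqrt m/10$ and $W\le w\le5W$. If $W\le m/400$, then $\lambda=1$ and $\lambda k\le2\sqrt W$. Otherwise $k\ge\sqrt m/20$ and $\lambda k\le100W/\sqrt m$. It follows that
\[
M+1=\Omega\big(\min\{m/\sqrt W,\ m^{3/2}/W\}\big)=\Omega(\Phi).
\]
If $M$ is below a fixed constant there is nothing to prove. So assume that $M$ is large; in particular $M\ge m/(8\lambda k)$.

\emph{The graph.} Given a gadget $H$, replace each vertex of $A$ by $\lambda$ copies, each vertex of $B\cup C$ by $k$ copies, and each edge by a complete bipartite graph. Add, on new vertices, the smallest clique with at least $T$ triangles. This clique has $t_0\in[T,4T]$ triangles and $O(T^{2/3})\le m/4$ edges. The resulting graph $G$ satisfies
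\[
t(G)=t_0+w\,t(H)\ge T.
\]
If each player holds at most $M$ edges of $H$, these become at most $2M\lambda k\le m/2$ edges of $G$. In both cases below, $|A|\le M$ and $|B|k=|C|k\le\sqrt m/2$. So $G$ has at most $m$ edges and at most $m$ vertices, and is a valid input.

\emph{Case 1.} Use the intersection gadget for $\disj_M$, which has $|B|k=k\le\sqrt m/10$. The count $t(G)$ is either $t_0$ or $t_0+w\ge t_0+9T>3t_0$. As $\eps\le1/2$, the algorithm distinguishes the two. Lemma~\ref{lem:cc} gives the bound $\Omega(M)$.

\emph{Case 2.} Put $h=T/w\ge h_0$. We have $h/M\le8T/(mk)$, so the gadgets of Lemma~\ref{lem:gadget} satisfy
\[
|B|k\le\max\{2k,\ 16T/m\}\le\sqrt m/2.
\]
We check that $h\le M^2/100$. This is clear if $h\le M$. If $h>M$, then $k<8T/m<\sqrt m/20$. This forces $\lambda=1$, and hence $h/M^2\le64T/m^2\le1/100$.

For these gadgets $t(H)\le h$, so $t(G)\le5T$. Since $w\ge625\eps^2T$, the algorithm determines $t(H)$ within
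\[
\frac{5\eps T}{w}\le\frac15\sqrt{\frac Tw}=\frac{\sqrt h}{5}.
\]
Lemma~\ref{lem:gadget} again gives the bound $\Omega(M)=\Omega(\Phi)$.
\end{proof}

\end{document}
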